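\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\Ua}{U^{\mathrm{app}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\title[Water waves at the critical depth]{On the envelope approximation for water waves at the critical depth}
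\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify Johnson's quintic derivative Schr\"odinger equation for two-dimensional gravity water waves at the critical depth $kh=1.363\ldots$, where the cubic coefficient of the usual envelope equation vanishes. Every $H^\infty$ solution of this equation, of any size and on any compact interval of existence, is shown to describe exact water waves of amplitude $\sqrt{\ep}$ and length $1/\ep$ for times of order $\ep^{-2}$. Neither analyticity nor weighted decay is required. We also prove that the approximation is stable to all orders.
\end{abstract}

\maketitle

\section{Introduction}

Slow modulations of a train of gravity waves are described by the cubic nonlinear Schr\"odinger equation (NLS). It was derived by Zakharov \cite{Za} in deep water and by Hasimoto and Ono \cite{HO} in finite depth. Its consistency was proved in \cite{CSS}. Error estimates on the full modulation time scale are now known in deep water \cite{TW,IT} and in finite depth \cite{DSW,Du}. For background, we refer to the books of Lannes \cite{La} and Mei \cite{Mei}.

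This description degenerates at one depth. When the product of the wave number and the depth equals $1.363\ldots$, the cubic coefficient changes sign and the NLS becomes linear. Nonlinear modulation then requires much steeper waves. Johnson \cite{Jo} proposed a higher-order envelope equation for this regime in 1977, and its coefficients were recomputed in \cite{KM,Sl}. Our aim is to prove that this equation is valid for the full water wave problem.

We normalize gravity and depth to one. The surface elevation $\eta(t,x)$ and the trace $\psi(t,x)$ of the velocity potential, with $x\in\R$, solve
\begin{equation}\label{WW}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi+\eta+\frac12\psi_x^2-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}=0.
\end{equation}
Here $G(\eta)\psi=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$, where $\Phi$ is harmonic in $\{-1<y<\eta\}$, $\Phi|_{y=\eta}=\psi$ and $\Phi_y|_{y=-1}=0$. The phase velocity and the dispersion relation are
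$$p(\xi)=\sqrt{\tanh\xi/\xi}\quad\textup{and}\quad\omega(\xi)=\xi p(\xi).$$
For a wave number $k>0$, put $c=\omega'(k)$. The ansatz $\eta\approx\ep A(\ep^2t,\ep(x-ct))e^{i(kx-\omega(k)t)}+c.c.$ leads to $i\partial_\tau A+\frac12\omega''(k)\partial_X^2A=\nu(k)|A|^2A$, where, with $\omega=\omega(k)$,
\begin{equation}\label{nu}
\nu(k)=\frac{\omega k^2(\cosh4k+8-2\tanh^2k)}{4\sinh^4k}-\frac{2\omega(2\omega\cosh^2k+kc)^2}{(1-c^2)\sinh^22k}
\end{equation}
(see \cite{HO} and \cite[Chapter 12]{Mei}). Let $k_*=1.363\ldots$ be the zero of $\nu$. We fix a detuning parameter $\kappa\in\R$, possibly zero, and always assume that
\begin{equation}\tag{\textbf{H1}}
k=k_*+\kappa\ep.
\end{equation}
If the amplitude $\ep$ in the ansatz is raised to $\sqrt\ep$, the multiple scale expansion gives Johnson's equation
\begin{equation}\label{J}
i\partial_\tau A+\tfrac12\omega''(k_*)\partial_X^2A+ib_1|A|^2\partial_XA+ib_2A^2\partial_X\bar A=\kappa\nu'(k_*)|A|^2A+b_3|A|^4A.
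\end{equation}
The real constants $b_1,b_2,b_3$ are defined by a finite recursion in Section \ref{sec: derivation}. Their numerical values play no role here. With $H^\infty=\bigcap_sH^s(\R)$, our assumption on the envelope is that
\begin{equation}\tag{\textbf{H2}}
A\in C([0,T];H^\infty)\textup{ solves \eqref{J} for some }0<T<\infty.
\end{equation}
By the energy method, every datum in $H^\infty$ generates such a solution.

\begin{theorem}[Envelope approximation at the critical depth]\label{main}
Assume \textbf{\textup{(H1)}}--\textbf{\textup{(H2)}}, and let $\sigma\geq0$ be an integer. For all sufficiently small $\ep>0$, the system \eqref{WW} has a solution $(\eta,\psi)\in C([0,T/\ep^2];H^\infty\times H^\infty)$ such that
$$(\eta,\psi_x)=\sqrt\ep\Big(A(\ep^2t,\ep(x-ct))e^{i(kx-\omega(k)t)}+c.c.\Big)\Big(1,\frac1{p(k)}\Big)+\mathcal E,$$
where
\begin{equation}\label{main estimate}
\sup_{0\le t\le T/\ep^2}\Big(\|\mathcal E(t)\|_{W^{\sigma,\infty}}+\sqrt\ep\,\|\mathcal E(t)\|_{H^\sigma}\Big)\lesssim\ep.
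\end{equation}
\end{theorem}

\begin{remark}[Earlier results]
$(i)$ In terms of the amplitude $\delta=\sqrt\ep$, the approximation lasts for times of order $\delta^{-4}$, and the energy of the waves is of order one. The approximation theorems \cite{DSW,Du} and the small data lifespan theorem \cite{HIT} concern waves of small energy and times of order $\delta^{-2}$.\\
$(ii)$ The closest results are due to He{\ss} and Schneider. They justified envelope equations of the type \eqref{J} for model problems, for analytic envelopes in \cite{HS1} and for a Klein--Gordon model with a cubic nonlinearity in \cite{HS2}. The system \eqref{WW} has quasilinear quadratic terms and a resonant mean flow. To our knowledge, \eqref{J} had not been justified for it, even for analytic envelopes.\\
$(iii)$ Berti, Maspero and Ventura \cite{BMV} proved that small Stokes waves at the critical depth are linearly unstable, as predicted in \cite{KM,Sl}. Their spectral analysis does not pass through an envelope equation.
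\end{remark}

Theorem \ref{main} follows from a stability statement. In Proposition \ref{approx} we construct, for each $N$, an approximate solution $\Ua$ for the pair $(\eta,\psi_x)$. It has the form \eqref{main estimate}, and its residual is $O(\ep^N)$.

\begin{theorem}[Stability to all orders]\label{main'}
Assume \textbf{\textup{(H1)}}--\textbf{\textup{(H2)}}, let $\sigma\ge40$ and $N\ge20\sigma$ be integers, and let $\ep>0$ be sufficiently small. If $(\eta_0,\psi_0)\in H^\infty\times H^\infty$ and
$$\|(\eta_0,\partial_x\psi_0)-\Ua(0)\|_{H^{N(\sigma+2)+1}}\le\ep^N,$$
then the solution of \eqref{WW} with these data is smooth on $[0,T/\ep^2]$, and
$$\sup_{0\le t\le T/\ep^2}\|(\eta,\psi_x)(t)-\Ua(t)\|_{H^\sigma}\le\ep^{N-10\sigma}.$$
\end{theorem}

\begin{remark}
$(i)$ The data are prepared: they contain the harmonics and the mean flow bound to the packet. We make no claim about unprepared data.\\
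$(ii)$ For fixed $\sigma$ and $N$, the constants involve only finitely many Sobolev norms of $A$. We have not tried to minimize their number.
\end{remark}

The linearization of \eqref{WW} at $\Ua$ has coefficients of sizes $\delta$, $\delta^2$ and $\delta^3$, all too large for Gronwall's inequality on the time scale $\delta^{-4}$. Normal forms do not remove all of them. The proof rests on three observations.

The first concerns the resonance between the packet and long waves. We subtract a multiple of the linearized momentum density from the long-wave unknowns, and then pass to their primitives. The momentum of a linear packet travels at the group velocity, and for this reason the resonant coupling disappears in the new variables. The required cancellations, including the one due to $\nu(k_*)=0$, are read off from explicit solutions with constant envelope.

The second is that the remaining resonances away from the carrier, which cause the high-frequency instability of Stokes waves \cite{DO}, couple only waves that are slower than the packet. Such waves cross the packet once. We control them by a bounded weight like $\exp(K\int_{-\infty}^X|A|^2)$, a version of Alinhac's ghost weight \cite{Al}. That a difference of group velocities may neutralize an unstable resonance was suggested, in the NLS setting, by Schneider \cite{Sch}. Near the carrier we use the method of \cite{Doi,KPV} for Schr\"odinger equations with first-order terms.

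Finally, a similar weight gives a bound for high Sobolev norms of the exact solution that is polynomial in $1/\ep$. As in \cite{Gr}, an approximate solution of very high order compensates for such losses. The quasilinear error terms can then be treated by interpolation.

\subsection{Organization of the paper}
Section \ref{sec: reformulation} puts \eqref{WW} in conservation form. In Section \ref{sec: approx} we derive \eqref{J} and construct $\Ua$. The linearized flow is reduced in Section \ref{sec: reduction} and estimated in Section \ref{sec: uniform}. Section \ref{sec: high} contains the high frequency estimate, and the two theorems are proved in Section \ref{sec: proof}.

\section{Reformulation of the problem}\label{sec: reformulation}

From now on, $x$ stands for the moving coordinate $x-ct$, and
$$\delta=\sqrt\ep,\quad X=\ep x,\quad\tau=\ep^2t\in[0,T],\quad\theta=kx-(\omega(k)-ck)t,\quad D=-i\partial_x.$$
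Implicit constants do not depend on $\ep$, which is always taken small enough. The function $\omega$ is odd, smooth and increasing, with $\omega'(0)=1$. It is strictly concave on $(0,\infty)$, since
$$4\omega^3\omega''=-(\tanh\xi-\xi\operatorname{sech}^2\xi)^2-4\xi^2\tanh^2\xi\operatorname{sech}^2\xi.$$
In particular, $0<c<1$ and $p$ is strictly decreasing on $(0,\infty)$.

\subsection{Conservation form}
Let $M(\eta)v=\Psi|_{y=\eta}$, where the stream function $\Psi$ is harmonic in the fluid, vanishes on the bottom, and satisfies $(\Psi_y-\eta_x\Psi_x)|_{y=\eta}=v$. Then $G(\eta)=-\partial_xM(\eta)\partial_x$. For $U=(\eta,v)$, set
$$B=\frac{\eta_xv-\partial_xM(\eta)v}{1+\eta_x^2},\quad V=v-B\eta_x,\quad \cN(U)=\Big(M(\eta)v,\ \eta+\frac{v^2-(1+\eta_x^2)B^2}2\Big).$$
With $v=\psi_x$, the system \eqref{WW} becomes
\begin{equation}\label{cons}
\Res(U):=\partial_tU+\partial_x\big(\cN(U)-cU\big)=0.
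\end{equation}

The following properties are classical; \eqref{CS} is the expansion of Craig and Sulem \cite{CS}. We include a proof because our waves are small only in $L^\infty$-based norms.

\begin{lemma}[Properties of $M(\eta)$]\label{M}
$(i)$ For each integer $\sigma\ge1$, the map $\eta\mapsto M(\eta)\in\mathcal L(H^{\sigma-1},H^\sigma)$ is analytic on a small ball of $W^{\sigma+1,\infty}$, and $M(\eta)$ is symmetric.\\
$(ii)$ Let $t_j=1$ for even $j$ and $t_j=\tanh D$ for odd $j$. Put $C_j=\eta^jD^jt_j/j!$ and $S_j=\eta^jD^jt_{j+1}/j!$. The homogeneous Taylor terms $M_j$ of $M$ satisfy $M_0=p(D)^2$ and
\begin{equation}\label{CS}
M_jD=\big(S_j-\tanh(D)C_j\big)-\sum_{0<l<j}M_lDC_{j-l}\qquad(j\ge1).
\end{equation}
$(iii)$ If $\eta\in H^\infty$ is small in $W^{3,\infty}$, then $\|(G(\eta)-|D|)\phi\|_{L^2}\lesssim\|\phi\|_{L^2}$.
\end{lemma}

\begin{proof}
Substitute $y=(1+\eta)y'-1$. Then $\int P\nabla\Psi\cdot\nabla\Xi=\int v\,\Xi|_{y'=1}$ for test functions $\Xi$ on $\R\times(0,1)$ vanishing at $y'=0$. The symmetric matrix $P$ is analytic in $(\eta,\eta_x)$ and equals $I$ when $\eta=0$. Elliptic regularity in the flat strip and a Neumann series give analyticity from $W^{j,\infty}$ to $\mathcal L(H^{j-3/2},H^{j-1/2})$ for integers $j\ge1$. Interpolation proves $(i)$.

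For $\hat\phi\in C_c^\infty$, the functions $\frac{\cosh((1+y)D)}{\cosh D}\phi$ and $i\frac{\sinh((1+y)D)}{\cosh D}\phi$ are a potential and its stream function. Their traces are $\sum C_j\phi$ and $i\sum S_j\phi$. Hence $MD\sum C_j=\sum S_j$, which is $(ii)$.

For $(iii)$, take a real $\phi\in H^\infty$. The function $f=\phi+iM\phi_x$ is the trace on $z(x)=x+i\eta(x)$ of a holomorphic function that is real on the bottom. By $(i)$ and duality, $\|f\|_{L^2}\lesssim\|\phi\|_{L^2}$. Reflection and the Plemelj formula give
$$f(x)=-\frac1{\pi i}\,\textup{p.v.}\!\int\frac{f(x')z'(x')}{z(x')-z(x)}dx'+\frac1{\pi i}\int\frac{\overline{f(x')z'(x')}}{\overline{z(x')}-2i-z(x)}dx'.$$
Subtract $(x'-x)^{-1}$ from the first kernel. The $x$-derivatives of both kernels are then $O(\langle x-x'\rangle^{-2})$. By Schur's test, $\partial_xf=-i|D|f+O_{L^2}(\|f\|_{L^2})$. The imaginary part is $(iii)$.
\end{proof}

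Two consequences will be used repeatedly. First, a factor $D$ can be cancelled on the right in \eqref{CS}. Thus the Taylor terms of $\cN$ are built from products and from Fourier multipliers with smooth \emph{real} symbols; note that $B^2=-(iB)^2$. Second, $\cN$, $B$, $V$ and $\partial_xM(\eta)v$ are smooth maps $H^{\sigma+3}\to H^\sigma$ on the set where $\|\eta\|_{W^{\sigma+2,\infty}}$ is small. Their differentials are bounded on bounded subsets of this set.

\subsection{Linearization}
Let $U(t)$ be smooth, but not necessarily a solution. Put
$$\Dt=\partial_t+(V-c)\partial_x,\qquad\fa=1+\Dt B,\qquad L_U=d\Res(U).$$
To a perturbation $R=(R_1,R_2)$ we associate Alinhac's good unknown and its flux,
$$Z=(u,m)=\big(R_1,R_2-\partial_x(BR_1)\big),\qquad\cA Z=\big((V-c)u+Mm,\ (V-c)m+\fa u\big).$$
Lannes' formula $d_\eta(G(\eta)\psi)u=-G(\eta)(Bu)-\partial_x(Vu)$ \cite[Theorem 3.21]{La} gives
$$d\cN(U)R=\big(Mm+Vu,\ Vm+(1+VB_x)u+B\partial_x(Mm+Vu)\big).$$
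Equivalently,
\begin{equation}\label{flux}
d\cN(U)R-cR=\cA Z+\big(0,\ B(L_UR)_1-\partial_t(Bu)\big).
\end{equation}
It follows that
\begin{equation}\label{good}
\partial_tZ+\partial_x\cA Z=\big((L_UR)_1,\ (L_UR)_2-\partial_x(B(L_UR)_1)\big).
\end{equation}
For $R=\partial_xU$ we have $Z=(\eta_x,V_x)$, and \eqref{flux} yields
\begin{equation}\label{transl}
\Dt\eta+MV_x=\Res(U)_1,\qquad\Dt V+\fa\eta_x=\Res(U)_2-B\partial_x\Res(U)_1.
\end{equation}

\section{Approximate solutions}\label{sec: approx}

\subsection{Derivation of the envelope equation}\label{sec: derivation}
We first keep the mean flow $\mu(\tau,X)\in\R^2$ as an independent unknown, as in \cite{BR}. Consider polynomials with real coefficients in $D_X^lA$, $D_X^l\bar A$ and $D_X^l\mu$, where $D_X=-i\partial_X$. These variables are given \emph{weights} $1+2l$, $1+2l$, $2+2l$ and \emph{charges} $1,-1,0$. The weight and the charge of a monomial have the same parity. Let $\mathbf e=(1,1/p(k))$.

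We look for a real formal series $\cU=\sum\delta^je^{in\theta}\cU_{j,n}$, with $\cU_{j,n}$ of weight $j$ and charge $n$, that solves \eqref{cons} whenever
\begin{equation}\label{BR}
i\partial_\tau A=\ep^{-1}P_3+P_5+\ep P_7+\cdots,\qquad\ep\partial_\tau\mu+\partial_X(Q_2+\ep Q_4+\cdots)=0.
\end{equation}
Here $P_j$ and $Q_j$ have weight $j$, and charges $1$ and $0$ respectively. We require that $\cU_{1,1}=A\mathbf e$, that $\cU_{j,1}$ has first component zero for $j>1$, and that the zeroth harmonic of $\cU$ is exactly $\ep\mu$.

Write \eqref{cons} as $i\partial_tU=D(\cN(U)-cU)$. A multiplier $q(D)$ acts on the $n$-th harmonic by the Taylor series of $q(nk+\ep D_X)$. By \eqref{BR}, $i\partial_t$ acts on it as $n(\omega(k)-ck)$ plus a derivation that raises the weight. All these operations preserve real coefficients. The zeroth harmonic of the equation holds if $Q_j$ is the part of $\cN(\cU)-c\,\cU$ of weight $j$ and charge $0$. For $n\ge1$, the part of weight $j$ reads
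$$nk\begin{pmatrix}-p(k)&p(nk)^2\\1&-p(k)\end{pmatrix}\cU_{j,n}-\mathbf 1_{n=1}P_j\mathbf e=\textup{terms determined at lower weights}.$$
For $n\ge2$ the matrix is invertible. For $n=1$ its kernel is spanned by $\mathbf e$, and it maps $(0,1)$ to a vector independent of $\mathbf e$. Thus all the polynomials are determined recursively. Their coefficients are real and depend smoothly on $k$.

The terms linear in $A$ reproduce the dispersion relation. Since $c=\omega'(k)$, the linear part of $P_5$ is $\frac12\omega''(k)D_X^2A$, and
$$P_3=(\alpha\cdot\mu+\alpha_0|A|^2)A,\qquad Q_2=\Sigma\mu-\beta|A|^2,\qquad\Sigma=\begin{pmatrix}-c&1\\1&-c\end{pmatrix},$$
with $\alpha_0\in\R$ and $\alpha,\beta\in\R^2$. The eigenvalues $\pm1-c$ of $\Sigma$ are nonzero. The leading mean flow is $\mu_0(A)=\Sigma^{-1}\beta|A|^2$. Inserting it into $P_3$ is the classical derivation of the NLS, so that
$$Q_2(A,\mu_0)=0,\qquad P_3(A,\mu_0)=\nu(k)|A|^2A.$$

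The nonlinear part of $P_5(A,\mu_0)$ is a real combination of
\begin{equation}\label{monomials}
|A|^2D_XA,\qquad A^2D_X\bar A,\qquad|A|^4A.
\end{equation}
Hence $2\im(\bar AP_5(A,\mu_0))=-\partial_XJ$, where $J$ is a real combination of $\im(\bar A\partial_XA)$ and $|A|^4$. Define the real-valued function
$$\mu_1(A)=\Sigma^{-1}\big(\Sigma^{-1}\beta J-Q_4(A,\mu_0)\big),$$
and, with all coefficients evaluated at $k_*$,
$$\mathcal K(A)=\kappa\nu'(k_*)|A|^2A+P_5(A,\mu_0)+(\alpha\cdot\mu_1)A.$$
We define $b_1,b_2,b_3$ as the coefficients of the monomials \eqref{monomials} in $\mathcal K$. Then $i\partial_\tau A=\mathcal K(A)$ is the equation \eqref{J}.

\subsection{Construction of the correctors}
For $r=1,2,\infty$, let $\cP^r$ be the class of $\ep$-dependent functions of $(\tau,X)\in[0,T]\times\R$ all of whose derivatives, including the function itself, are bounded in $L_\tau^\infty L_X^r$ uniformly in $\ep$. Thus $\cP^1\subset\cP^2\subset\cP^\infty$, $\cP^2\cdot\cP^2\subset\cP^1$, and $A\in\cP^2$.

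\begin{proposition}[Approximate solutions]\label{approx}
For every $N$ there are $A_\ep\in A+\ep\cP^2$, a real $\mu_\ep\in\cP^2\cap(\mu_0(A)+\ep\cP^\infty)$, and a truncation $\Ua$ of $\cU(A_\ep,\mu_\ep)$ such that
$$\sup_{0\le t\le T/\ep^2}\|\Res(\Ua)\|_{H^{40}}\lesssim\ep^N.$$
\end{proposition}

Since $\|e^{in\theta}f(\tau,\ep x)\|_{H^\sigma}\lesssim\delta^{-1}$ for $f\in\cP^2$, the function $\Ua$ satisfies \eqref{main estimate}. Moreover, $\Ua$ and its derivatives are $O(\delta)$ in $L^\infty$ and $O(1)$ in $L^2$.

\begin{proof}
Truncate $\cU$ and \eqref{BR} at a large weight $N'$. Denote the unknown envelope by $\tilde A$, and substitute $\mu=\mu_0(\tilde A)+\ep(\mu_1(\tilde A)+h)$. By \textbf{(H1)} and the choice of $\mu_1$, the system becomes
\begin{align*}
E_1&:=i\partial_\tau\tilde A-\mathcal K(\tilde A)-(\alpha\cdot h)\tilde A-\ep F_1(\tilde A,h)=0,\\
E_2&:=(\ep\partial_\tau+\Sigma\partial_X)h-\ep F_2(\tilde A,h)=0.
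\end{align*}
More precisely, the errors in \eqref{BR} are $E_1$ and $\ep E_2+2\ep\Sigma^{-1}\beta\im(\overline{\tilde A}E_1)$. Here $F_1$ and $F_2$ are differential polynomials with bounded coefficients, and $F_2$ is real. Each monomial of $F_1$ contains a factor coming from $\tilde A$. Each monomial of $F_2$ contains either two such factors or an $X$-derivative of $h$. Therefore, with
$$\mathcal H=\{h\in\cP^\infty:\ \partial_Xh\in\cP^1,\ \ep h\in\cP^1\},$$
the map $(F_1,F_2)$ sends $\cP^2\times\mathcal H$ into $\cP^2\times\cP^1$. It also sends increments of order $\ep^j$ to increments of order $\ep^j$.

For $g\in\cP^1$, the equation $(\ep\partial_\tau+\Sigma\partial_X)h=g$ has a solution in $\mathcal H$. Indeed, after diagonalizing we may replace $\Sigma$ by a number $s\ne0$. Extend $g$, with the same type of bounds, to a function on $[-1,T]\times\R$ vanishing near $\tau=-1$, and set
$$h(\tau,X)=\frac1\ep\int_{-1}^\tau g\Big(\tau',X-\frac{s(\tau-\tau')}\ep\Big)d\tau'.$$
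This formula commutes with derivatives, so $\ep h\in\cP^1$. It also gives $|h|\le|s|^{-1}\int\sup_\tau|g|\,dX\lesssim1$, and likewise for derivatives. Finally, $s\partial_Xh=g-\ep\partial_\tau h\in\cP^1$.

For $f\in\cP^2$, the equation $i\partial_\tau A'-d\mathcal K(A)A'=f$ with $A'(0)=0$ has a solution in $\cP^2$. This follows by the energy method. Since $b_1$ is real, the first-order terms contribute multiples of $\int|A|^2\partial_X|A'|^2$ and $\re\int\bar A^2\partial_X(A'^2)$, which we integrate by parts. The same applies to $X$-derivatives of $A'$, and $\tau$-derivatives are given by the equation.

Start from $(\tilde A,h)=(A,0)$, for which $(E_1,E_2)\in\ep(\cP^2\times\cP^1)$. Suppose that $(\tilde A-A,h)\in\ep(\cP^2\times\mathcal H)$ and $(E_1,E_2)=\ep^j(f,g)$, with $j\geq1$ and $(f,g)\in\cP^2\times\cP^1$. Solve successively
$$(\ep\partial_\tau+\Sigma\partial_X)h'=-g,\qquad i\partial_\tau A'-d\mathcal K(A)A'=(\alpha\cdot h')A-f,$$
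and add $\ep^j(A',h')$ to $(\tilde A,h)$. The errors are now of order $\ep^{j+1}$. After $N'$ steps we obtain $A_\ep$ and $\mu_\ep$.

By Taylor's formula for the multipliers, $\Res(\Ua)$ consists of finitely many harmonics with profiles in $\delta^{N'}\cP^2$, and of the Taylor remainder of $\partial_x\cN$ of degree greater than $N'$. The latter is $O(\delta^{N'})$ in $H^{40}$ by Lemma \ref{M} $(i)$. It suffices to take $N'=2N+5$.
\end{proof}

\section{Reduction of the linearized flow}\label{sec: reduction}

This section and the next are devoted to the following estimate.

\begin{proposition}[Linear stability]\label{linear}
If $R$ is real and smooth on $[0,t_0]\subset[0,T/\ep^2]$ with values in $H^\infty$, then
$$\|R\|_{L_t^\infty H^{-2}}\lesssim\ep^{-4}\Big(\|R(0)\|_{H^1}+\|L_{\Ua}R\|_{L_t^\infty H^1}+\ep^N\|R\|_{L_t^\infty H^2}\Big).$$
\end{proposition}

Below, $\|\cdot\|$ is the $L^2$ norm. In evolution equations on the line, $O(a)$ denotes a term of $L^2$ norm $\lesssim a$.

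\subsection{Operators with wave packet coefficients}
Let $S^m$ be the usual class of symbols $q(\xi)$ of order $m$. Let $\Psi^m$ consist of the finite sums $\sum_ne^{in\theta}q_n(\tau,\ep x,D)$ with $|\partial_{\tau,X}^\gamma\partial_\xi^lq_n|\lesssim\langle\xi\rangle^{m-l}$. All bounds are uniform in $\ep$. We use the semiclassical calculus \cite[Section 9.3]{Zw} together with $De^{in\theta}=e^{in\theta}(D+nk)$. Orders add under composition and are preserved by transposition, commutators of scalar operators gain one order, and $\Psi^0$ is bounded on $L^2$. For $f\in\cP^\infty$ we have $[\Psi^m,f]\subset\ep\Psi^{m-1}$, and for $q\in S^m$,
\begin{equation}\label{calculus}
q(D)fe^{in\theta}\in e^{in\theta}\big(fq(D+nk)-i\ep f_Xq'(D+nk)\big)+\ep^2\Psi^{m-2}.
\end{equation}

Let $\fA^m$ be the class of operators $Q=\delta Q_1+\delta^2Q_2+\delta^3Q_3+\delta^4Q_4$ such that
\begin{equation}\label{class}
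\begin{aligned}
Q_1&=Ae^{i\theta}q_1(D)+\bar Ae^{-i\theta}q_{-1}(D),\\
Q_2&=A^2e^{2i\theta}q_2(D)+|A|^2q_0(D)+\bar A^2e^{-2i\theta}q_{-2}(D),
\end{aligned}
\end{equation}
$Q_3$ is a finite sum of terms $fe^{in\theta}q(D)$ with $f\in\cP^2$ and $n$ odd, all these symbols are in $S^m$, and $Q_4\in\Psi^m$. If $m=0$ and $Q_4$ is only uniformly bounded on $L^2$, we write $Q\in\fA_*^0$. A multiplication operator in $\fA^0$ is called a \emph{packet}. The components of $\Ua$ are packets.

By \eqref{calculus}, the scale $\fA^m$ is stable under products, transposition, composition with Fourier multipliers and $\partial_t$, and scalar commutators gain one order. A Fourier multiplier maps packets to packets. The class $\fA_*^0$ is an algebra, and it contains $(1+Q)^{-1}-1$ for each of its elements $Q$. We always use the decompositions produced by \eqref{calculus}. The operators in our equations are real, with $q_{-n}(\xi)=\overline{q_n(-\xi)}$.

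The \emph{frozen operator} $Q^\flat$ is $\delta Q_1+\delta^2Q_2$ with $A$ replaced by a complex constant. It acts on trigonometric polynomials in $\theta$. In frozen computations, $k$ is fixed and $\delta$ is a formal variable with $\delta^3=0$. By \eqref{calculus}, freezing respects all the operations above.

We apply this to $U=\Ua=(\eta,v)$. The function $1-\tanh^2$ is Schwartz, so $[\tanh D,\eta^j]$ and $S_j-\tanh(D)C_j$ belong to $\fA^{-\infty}$. Then \eqref{CS} gives $M_jD\in\fA^{-\infty}$ for $j\geq1$. Since $M_j$ belongs to some $\fA^m$, it follows that $M_j\in\fA^{-\infty}$.

In the rest of this section, we replace $M$, $V$ and $\sqrt\fa$ by their Taylor polynomials in $\Ua$ of high degree. We call them $M$, $V$ and $b$, and we use $\fa=b^2$ in the definition of $\cA$. Thus
$$V\textup{ and }b-1\textup{ are packets},\qquad M=M^T\in p(D)^2+\fA^{-\infty}.$$
By Lemma \ref{M} $(i)$, this changes $M$ by $O(\ep^N)$ in $\mathcal L(L^2,H^1)$, and it changes $V$, $\partial_tV$ and $\fa$ by $O(\ep^N)$ in $H^3$. So the left sides of \eqref{transl} are $O(\ep^N)$ in $L^\infty$, and \eqref{good} becomes
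\begin{equation}\label{Z}
\partial_tZ+\partial_x\cA Z=O(\mathfrak f),\qquad\mathfrak f:=\|L_{\Ua}R\|_{H^1}+\ep^N\|R\|_{H^2}.
\end{equation}

\subsection{Long-wave potentials}
Consider the linearized momentum density $\varrho Z=Vu+\eta m$. Split the symbol $q$ of the composition $M\circ V_x$ as $q(0)+i\xi\,\frac{q(\xi)-q(0)}{i\xi}$. This gives
$$M\circ V_x=(MV_x)+Q\partial_x,\qquad Q\in\fA^{-1},$$
where $(MV_x)$ is multiplication by the function $MV_x$. By transposition, $V_xMm=(MV_x)m-\partial_xQ^Tm$. Set
$$\mathcal JZ=(V-c)\varrho Z+\eta\fa u+VMm+Q^Tm.$$
Using \eqref{Z} and then \eqref{transl}, we obtain the conservation law
\begin{equation}\label{momentum}
\partial_t(\varrho Z)+\partial_x\mathcal JZ=(\Dt V+\fa\eta_x)u+(\Dt\eta+MV_x)m+O(\mathfrak f)=O(\mathfrak f).
\end{equation}

Fix an even $\chi\in C_c^\infty$, equal to $1$ for $|\xi|\le k/4$ and to $0$ for $|\xi|\ge k/3$. Define
$$\gamma=\tfrac12p(k)\Sigma^{-1}\beta,\qquad\Pi=\gamma\chi(D)\varrho\in\fA^{-\infty},\qquad\cA'=\big(\cA-\gamma\chi(D)\mathcal J\big)(1-\Pi)^{-1}.$$
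By \eqref{Z} and \eqref{momentum}, $Z'=(1-\Pi)Z$ solves $\partial_tZ'+\partial_x\cA'Z'=f'$ with $\|f'\|\lesssim\mathfrak f$. Put
$$Y=-\int_0^t\cA'Z'\,dt',\qquad d=Z'(0)+\int_0^tf'\,dt'.$$
Then
\begin{equation}\label{Y}
Z'=\partial_xY+d,\qquad\partial_tY+\cA'\partial_xY=-\cA'd.
\end{equation}

Next we diagonalize the principal part. Let $\zeta_1=bY_1$, $\zeta_2=p(D)Y_2$, and
$$z=(z_+,z_-)=(\zeta_1+\zeta_2,\zeta_1-\zeta_2).$$
Then $\|z\|\sim\|Y\|_{L^2\times H^{-1/2}}$. The operator $\cA'-\cA$ belongs to $\fA^{-\infty}$, up to an error $O(\delta^4)$ in $\mathcal L(H^{-2},L^2)$. The same is true of $M-p(D)^2$. Apart from these terms and the source, \eqref{Y} reads
\begin{align*}
\Dt\zeta_1+ib\,\omega(D)\zeta_2&=(\Dt b)Y_1,\\
\Dt\zeta_2+ib\,\omega(D)\zeta_1&=-[p(D),V]\partial_xY_2-i[\omega(D),b]\zeta_1+p(D)\big((b^2)_xY_1\big).
\end{align*}
The right sides are operators in $\fA_*^0$ applied to $z$.

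Let $\cS_0$ be the skew-adjoint part of $-V\partial_x-i(b-1)\operatorname{diag}(\omega,-\omega)(D)$; the self-adjoint part is in $\fA^0$. Let $\cS=(1-\chi(D/16))\cS_0(1-\chi(D/16))$. We have shown that
\begin{equation}\label{reduced}
\partial_tz+i\Lambda(D)z=\cS z+\cB z+g,\qquad\cB\in\fA_*^0,\qquad\|g\|\lesssim\|d\|,
\end{equation}
where $\Lambda=\operatorname{diag}(\lambda_+,\lambda_-)$ and $\lambda_\pm(\xi)=\pm\omega(\xi)-c\xi$. The operator $\cS$ is skew-adjoint and involves only frequencies $|\xi|\ge4k$. It is the sum of a scalar element of $\fA^1$ and a diagonal element of $\fA^{1/2}$.

\begin{lemma}[Uniform bound for the reduced flow]\label{uniform}
Real smooth solutions of \eqref{reduced} on $[0,t_0]\subset[0,T/\ep^2]$ satisfy $\|z\|_{L_t^\infty L^2}\lesssim\|z(0)\|+\|g\|_{L_t^1L^2}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{linear}, assuming Lemma \ref{uniform}]
Since $Y(0)=0$, we have
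$$\|Y(t)\|_{L^2\times H^{-1/2}}\lesssim\ep^{-2}\sup_t\|d\|\lesssim\ep^{-4}\big(\|R(0)\|_{H^1}+\sup_t\mathfrak f\big).$$
By \eqref{Y}, the same bound holds for $Z$ in $H^{-1}\times H^{-3/2}$, and hence for $R$ in $H^{-2}$.
\end{proof}

\subsection{Solutions with constant envelope}
The next lemma contains all that we need to know about the symbols of $\cB$.

\begin{lemma}[Frozen solutions]\label{frozen}
Let $z_0$ be either a constant vector in $\R^2$, or $(ae^{i\theta}+c.c.,0)$ with $a\in\mathbb C$. Then there are trigonometric polynomials $z_1,z_2$ of degree at most $3$ such that $z=z_0+\delta z_1+\delta^2z_2$ solves
$$\partial_tz+i\Lambda(D)z=\cB^\flat z.$$
The equation holds modulo $\delta^3$ in the first case, and up to an additional error $O(\nu(k)\delta^2)$ in the second.
\end{lemma}

\begin{proof}
The operator $\cS^\flat$ annihilates these polynomials. So it suffices to solve $\partial_tY+\cA'^\flat\partial_xY=0$. Constant vectors $Y$ settle the first case.

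For the second case, let $U_S(A)$ be the part of $\cU$ of weight at most $3$, with constant $A$ and $\mu=\mu_0(A)$. By Section \ref{sec: derivation}, modulo $\delta^4$ we have
$$\Res(U_S)=i\nu\delta^3|A|^2Ae^{i\theta}\mathbf e+c.c.,\qquad\langle\cN(U_S)-cU_S\rangle=0,$$
where $\langle\cdot\rangle$ is the mean in $\theta$. Let $R_S=\delta^{-1}\frac d{ds}U_S(A+sa)|_{s=0}$, and let $Z_S=(u,m)$ be its good unknown. At each degree, \eqref{flux} is an identity between smooth multilinear symbols, so it applies to trigonometric polynomials. Since $\langle\partial_t(Bu)\rangle=0$, it gives, modulo $\delta^3$,
\begin{equation}\label{ZS}
\partial_tZ_S+\partial_x\cA^\flat Z_S=O(\nu\delta^2),\qquad\langle\cA^\flat Z_S\rangle=0.
\end{equation}

Terms of even degree in $\delta$ contain only odd harmonics, so the means below need to be computed only at degree one. Write $p=p(k)$ and $y=2\delta\re(\bar Aa)$. To leading order,
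$$\eta=\delta(Ae^{i\theta}+c.c.),\quad V=\eta/p,\quad u=ae^{i\theta}+c.c.,\quad m=u/p,\quad Q1=2kp'(k)\eta.$$
The last identity holds because the symbol of $Q$ on the first harmonic is $k\frac{p(\xi+k)^2-p^2}{p\,\xi}$. We have $\langle\eta u\rangle=y$ and $\langle Q^Tm\rangle=\langle m\,Q1\rangle$. Hence
$$\langle Z_S\rangle=y\Sigma^{-1}\beta,\qquad\langle\varrho^\flat Z_S\rangle=\frac{2y}p,\qquad\langle\mathcal J^\flat Z_S\rangle=\frac{2y}p\big(-c+p+kp'(k)\big)=0.$$
Thus $\Pi^\flat Z_S=\langle Z_S\rangle$ and $\chi(D)\mathcal J^\flat Z_S=0$.

Let $Y_S$ be the primitive of $Z_S-\langle Z_S\rangle$ with mean zero. Then $\cA'^\flat\partial_xY_S=\cA^\flat Z_S$. By \eqref{ZS}, the function $\partial_tY_S+\cA'^\flat\partial_xY_S$ has mean zero and derivative $O(\nu\delta^2)$, so it is $O(\nu\delta^2)$. The corresponding $z$ has leading term $(\frac{2a}{ik}e^{i\theta}+c.c.,0)$, and $a$ is arbitrary.
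\end{proof}

\section{Uniform bound for the reduced flow}\label{sec: uniform}

\subsection{Normal form}
We write $q_n^{\iota'\iota}$, with $\iota',\iota\in\{+,-\}$, for the entries of the symbols \eqref{class} of $\cB$. The index $\iota$ refers to the input.

\begin{lemma}[Normal form]\label{NF}
After a real change of unknown that is $1+O(\delta)$ on $L^2$, the equation \eqref{reduced} holds with the same $\cS$ and with the following additional properties.\\
$(i)$ $\cB_1=0$, the matrix $q_0$ is diagonal, and $q_2^{--}=0$.\\
$(ii)$ The symbols $q_2^{++}$, $q_2^{+-}$ and $q_2^{-+}$ are supported in $\{|\xi+k|\le k/8\}$, $\{\xi>0\}$ and $\{\xi<-2k\}$, respectively.\\
$(iii)$ $|q_0^{++}(k)|+|q_2^{++}(-k)|\lesssim\ep$.
\end{lemma}

\begin{proof}
Let $S=\delta^jS_j$, $j=1$ or $2$, have the form \eqref{class}, with symbols $s_n$ of order $0$ on the diagonal and of order $-\frac12$ off it. Replacing $z$ by $(1+S)z$ replaces $\cB$ by
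$$\big((1+S)\cB+[S,\cS]+\partial_tS+i[\Lambda(D),S]\big)(1+S)^{-1}.$$
This belongs to $\fA_*^0$, because the first-order parts of $\cS$ and $\Lambda$ are scalar. Terms of degree less than $j$ do not change. At degree $j$, the symbol $q_n^{\iota'\iota}$ becomes $q_n^{\iota'\iota}+i\Phi_n^{\iota'\iota}s_n^{\iota'\iota}$, where
$$\Phi_n^{\iota'\iota}(\xi)=\iota'\omega(\xi+nk)-\iota\omega(\xi)-n\omega(k).$$
As $|\xi|\to\infty$, the diagonal entries tend to $-n\omega(k)$, and the others have size $|\xi|^{1/2}$. Thus $s=iq/\Phi$ has the required order, except on the diagonal for $n=0$. It remains to examine the zeros of $\Phi$. By reality we may assume $n\ge0$.

\emph{Degree one.} By strict concavity, $|\omega(\xi_1+\xi_2)|<|\omega(\xi_1)|+|\omega(\xi_2)|$ when $\xi_1\xi_2\ne0$. Applying this to each pair among $\xi$, $k$ and $-\xi-k$, we see that $\Phi_1^{\iota'\iota}$ can vanish only at $\xi=0$ or $\xi=-k$. It does so at $0$ when $\iota'=+$, and at $-k$ when $\iota=+$. The derivatives there are $c-\iota$ and $\iota'-c$, so the zeros are simple.

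Lemma \ref{frozen} gives $(\partial_t+i\Lambda(D))z_1=\cB_1z_0$, with $A$ constant. The left side has mean zero, and its $+$ component has no first harmonic. Constant $z_0$ therefore give $q_1^{+\iota}(0)=0$. The other choice of $z_0$, with $a$ arbitrary, gives $q_1^{\iota'+}(-k)=0$. Hence $s_1=iq_1/\Phi_1$ is smooth, and it removes $\cB_1$.

\emph{Degree two.} Applying $1+S^\flat$ to the solutions of Lemma \ref{frozen}, we get solutions of the new frozen equation with the same $z_0$. Now $(\partial_t+i\Lambda(D))z_2=\cB_2z_0$, up to $O(\nu)$ in the second case. The mean in the first case, and the first harmonic in the second, give
$$q_0(0)=0,\qquad|A|^2a\,q_0^{++}(k)+A^2\bar a\,q_2^{++}(-k)=O(\nu(k)).$$
Since $\nu(k)=O(\ep)$, the choices $A=1$ and $a=1,i$ prove $(iii)$.

The off-diagonal entries of $\Phi_0$ are $\pm2\omega(\xi)$. As $q_0(0)=0$, those of $q_0$ can be removed. Next, $\Phi_2^{--}<-2\omega(k)$. The function $\Phi_2^{++}$ has a strict global maximum at $\xi=-k$, where it vanishes. The function $\Phi_2^{+-}$ is increasing and is negative at $0$, so its only zero is some $\xi_0>0$. Likewise, the only zero of $\Phi_2^{-+}$ is $-2k-\xi_0$. We remove $q_2$ outside small fixed neighborhoods of these three zeros. This gives $(i)$ and $(ii)$, and does not affect $(iii)$.
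\end{proof}

\subsection{Frequencies near the carrier}
The following lemma adapts the method of \cite{Doi,KPV} to a family of dispersion relations.

\begin{lemma}[Schr\"odinger equations with first-order terms]\label{near}
Let $\lambda\in S^2$ be real, with $\lambda(0)=\lambda'(0)=0$ and $\lambda''\le-c_0<0$. Let $q,\tilde q\in S^1$. Then smooth solutions of
$$\partial_\tau r+i\lambda(D_X)r=|A|^2q(D_X)r+A^2\tilde q(D_X)\bar r+g$$
on $[0,\tau_0]\subset[0,T]$ satisfy $\|r\|_{L_\tau^\infty L^2}\lesssim\|r(0)\|+\|g\|_{L_\tau^1L^2}$. The constant depends only on $A$, $T$, $c_0$ and bounds for the symbols.
\end{lemma}

\begin{proof}
Set
$$r_1=r+A^2s(D_X)\bar r,\qquad s(\xi)=\frac{i(1-\chi(\xi/\Xi))\tilde q(\xi)}{\lambda(\xi)+\lambda(-\xi)}\in S^{-1}.$$
Since $|s|\lesssim1/\Xi$, we have $\|r_1\|\sim\|r\|$ for a large fixed $\Xi$. The choice of $s$ cancels the first-order term in $\bar r$:
$$\partial_\tau r_1+i\lambda(D_X)r_1=|A|^2q(D_X)r_1+O(\|r\|+\|g\|).$$
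Take a smooth partition $1=\chi^++\chi^-$ with $\chi^\pm$ supported in $\{\pm\xi\ge-1\}$. Put
$$y^\pm=e^{\pm KW}\chi^\pm(D_X)r_1,\qquad W=\int_{-\infty}^X|A|^2\in\cP^\infty.$$
Then $\|y^+\|+\|y^-\|\sim_K\|r\|$, and symbolic calculus gives
$$\partial_\tau y^\pm+i\lambda(D_X)y^\pm=|A|^2n^\pm(D_X)y^\pm+O_K(\|r\|+\|g\|).$$
Here $n^\pm$ is $q\pm K\lambda'$ times a nonnegative cutoff that equals $1$ on $\{\pm\xi\ge-1\}$ and is supported in $\{\pm\xi\ge-2\}$. On this support, $\pm\lambda'\le-c_0|\xi|+C$. So $\re n^\pm$ is bounded above once $K$ is large. Therefore
$$\re\langle|A|^2n^\pm(D_X)y^\pm,y^\pm\rangle=\re\langle n^\pm(D_X)(Ay^\pm),Ay^\pm\rangle+O(\|y^\pm\|^2)\le C\|y^\pm\|^2,$$
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Weighted estimates}

\begin{proof}[Proof of Lemma \ref{uniform}]
We may assume the conclusions of Lemma \ref{NF}. Let $\mathcal F\subset\cP^2$ be the finite set consisting of $A$, $\bar A$ and the profiles in $\cB_3$. Put
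\begin{equation}\label{weight}
w^2=\sum_{f\in\mathcal F}|f|^2,\qquad W(\tau,X)=\int_{-\infty}^Xw^2\in\cP^\infty.
\end{equation}
Write $1-\chi(\xi-k)-\chi(\xi+k)=\chi_{\rm f}+\chi_{\rm s}$, with $\chi_{\rm f}$ supported in $\{|\xi|\le3k/4\}$ and $\chi_{\rm s}$ in $\{|\xi|\ge5k/4\}$. We split $z$ into a fast part, a slow part and a part near the carrier:
$$z^{\rm f}=(\chi_{\rm f}(D)z_+,0),\qquad z^{\rm s}=(\chi_{\rm s}(D)z_+,z_-),\qquad r=e^{-i\theta}\chi(D-k)z_+.$$
Thus $z=z^{\rm f}+z^{\rm s}+(e^{i\theta}r+c.c.,0)$. The multipliers defining $z^{\rm f}$ and $z^{\rm s}$ commute with $\cS$. By Lemma \ref{NF} $(i)$--$(ii)$ and \eqref{calculus}, they commute with $\cB_2$ up to $O(\ep)$.

\emph{Fast and slow waves.} Let $y=e^{KW}z^{\rm s}$ or $y=e^{-KW}z^{\rm f}$. By \eqref{calculus},
$$e^{\pm KW}i\Lambda(D)e^{\mp KW}=i\Lambda(D)\mp\ep Kw^2\Lambda'(D)+O_K(\ep^2).$$
There is $c_0>0$ such that $\lambda_-'\le-c_0$ on $\R$, $\lambda_+'\le-c_0$ on the support of $\chi_{\rm s}$, and $\lambda_+'\ge c_0$ on the support of $\chi_{\rm f}$. Hence, with an error $O_K(\ep\|z\|)$, we may replace $\pm\Lambda'(D)y$ by $\Gamma(D)y$, where $\Gamma\in S^0$ is diagonal and $\Gamma\le-c_0$ everywhere.

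The commutator $[e^{\pm KW},\cS]$ is, up to $O_K(\ep^2)$, the sum of $\delta^3A$ and $\delta^3\bar A$ times bounded operators. Consequently,
$$\partial_ty+(i\Lambda(D)-\cS)y=\ep Kw^2\Gamma(D)y+\ep\cB_2y+\delta^3\sum_{f\in\mathcal F}f\,O_K(\|z\|)+O_K(\ep^2\|z\|+\|g\|).$$
We pair this with $y$. Commuting one profile through the multipliers gives
$$\re\langle w^2\Gamma(D)y,y\rangle\le-c_0\|wy\|^2+C\ep\|y\|^2,\qquad|\langle\cB_2y,y\rangle|\le C\|wy\|^2+C\ep\|y\|^2,$$
with $C$ independent of $K$. The terms of degree three contribute at most
$$C_K\delta^3\|wy\|\|z\|\le\ep\|wy\|^2+C_K^2\ep^2\|z\|^2.$$
Fix $K$ with $c_0K\ge C+2$. Let $\mathfrak n(t)=\sup_{t'\le t}\|z(t')\|$ and $\mathfrak g=\|z(0)\|+\|g\|_{L_t^1L^2}$. Integrating in time, we get, for $\bullet\in\{{\rm f},{\rm s}\}$,
\begin{equation}\label{far}
\|z^\bullet(t)\|^2+\ep\int_0^t\|wz^\bullet\|^2dt'\lesssim\mathfrak g\,\mathfrak n(t)+\ep^2\int_0^t\mathfrak n^2dt'.
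\end{equation}

\emph{Waves near the carrier.} Since $\cB_3$ has only odd harmonics, it does not connect the frequencies $|\xi\pm k|\le k/3$ to $|\xi-k|\le k/3$, up to $O(\ep)$. With $\lambda(\xi)=\lambda_+(k+\xi)-\lambda_+(k)$, we therefore have
\begin{align*}
\partial_tr+i\lambda(D)r&=\ep|A|^2q_0^{++}(D+k)r+\ep A^2q_2^{++}(D-k)\bar r\\
&\quad+O\big(\delta^3\|wz^{\rm f}\|+\delta^3\|wz^{\rm s}\|+\ep^2\|z\|+\|g\|\big).
\end{align*}
The spectrum of $r$ lies in $\{|\xi|\le k/3\}$. Outside this set, we cut off $q_0^{++}(\cdot+k)$, and we modify $\lambda$ so that $\lambda''$ is negative everywhere and constant near infinity.

In the variables $(\tau,X)$, the symbols become
$$\ep^{-2}\lambda(\ep\xi),\qquad\ep^{-1}q_0^{++}(k+\ep\xi),\qquad\ep^{-1}q_2^{++}(-k+\ep\xi).$$
The first is bounded in $S^2$. By Lemma \ref{NF} $(iii)$, the other two are bounded in $S^1$. We apply Lemma \ref{near} and the Cauchy--Schwarz inequality. Since $\delta^6t\le\ep T$, this gives
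$$\|r(t)\|^2\lesssim\mathfrak g^2+\ep\int_0^t\big(\|wz^{\rm f}\|^2+\|wz^{\rm s}\|^2\big)dt'+\ep^2\int_0^t\mathfrak n^2dt'.$$
Together with \eqref{far}, we obtain $\mathfrak n(t)^2\lesssim\mathfrak g^2+\ep^2\int_0^t\mathfrak n^2dt'$. Gronwall's inequality completes the proof.
\end{proof}

\section{High frequency estimate for the nonlinear flow}\label{sec: high}

In this section, $(\eta,\psi)$ is an $H^\infty$ solution on $[0,t_0]\subset[0,T/\ep^2]$, and $U=(\eta,v)$ with $v=\psi_x$. The symbols $M,B,V,\fa,\Dt$ refer to $U$ and are not truncated. We assume that $N\ge2$ and
\begin{equation}\label{close}
\|U-\Ua\|_{L_t^\infty H^{40}}\le\ep^2.
\end{equation}
By Lemma \ref{M} and \eqref{cons}, the functions $B$, $V$, $\fa$ and their first two time derivatives are then bounded in $W^{20,\infty}$. Also, $V$ and $\fa-1$ differ from packets by $O(\ep^2)$ in $W^{1,\infty}$. In particular, $\fa\ge\frac12$.

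\begin{proposition}[Polynomial bound for high norms]\label{high}
Under \eqref{close}, for each integer $s\ge60$,
$$\|U\|_{L_t^\infty H^{s-1}}\lesssim\|U(0)\|_{H^{s+1}}+\ep^{-9s}.$$
\end{proposition}

We begin with the equations for the derivatives. Let
$$u_j=\partial_x^j\eta,\qquad\phi_j=\partial_x^j\psi-\sum_{l=0}^6\binom jl(\partial_x^lB)\,\partial_x^{j-l}\eta,$$
and introduce the lower-order quantities
$$\fm_0=1+\|\eta\|_{H^{s-1/2}}+\|v\|_{H^{s-3/2}},\qquad\fm=\fm_0+\|\phi_s\|.$$

\begin{lemma}[Differentiated equations]\label{diff}
Under \eqref{close},
\begin{align*}
\|\Dt u_s+(s+1)V_xu_s-\langle D\rangle\phi_s\|_{L^2}&\lesssim\fm,\\
\|\Dt\phi_s+sV_x\phi_s+\fa u_s\|_{H^{1/2}}&\lesssim\fm.
\end{align*}
\end{lemma}

\begin{proof}
Write \eqref{WW}, in the moving frame, as $\partial_t\mathbf U=\mathbf F(\mathbf U)$ with $\mathbf U=(\eta,\psi)$. The map $\mathbf F$ depends only on $U$, and is smooth from $U\in H^5$ to $H^2$. Let $\mathcal D=\partial_t-d\mathbf F(\mathbf U)$. A superscript $(i)$ denotes the $i$-fold commutator with $\partial_x$. We write $\equiv$ for equality up to $O_{H^1}(1+\|U\|_{H^{s-2}})$.

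Let $s-6\le j\le s$, and expand $\partial_x^j\mathbf F(\mathbf U)$ by the Fa\`a di Bruno formula. The terms in which one argument has at least $j-6$ derivatives add up to $\sum_{i\le6}\binom ji(d\mathbf F)^{(i)}\partial_x^{j-i}\mathbf U$. Each other term is bounded in $H^2$ by $\prod_l\|U\|_{H^{j_l+5}}$, with $\sum j_l=j$ and $j_l\le j-7$. Interpolate each factor between $H^{40}$ and $H^{j-2}$. The exponents $(j_l-35)_+/(j-42)$ add up to at most one. Hence
\begin{equation}\label{FdB}
\sum_{i\le6}\binom ji\mathcal D^{(i)}\partial_x^{j-i}\mathbf U\equiv0.
\end{equation}

Let $P(f_1,f_2)=(f_1,f_2-Bf_1)$. By \eqref{flux}, $P\mathcal D=\tilde{\mathcal D}P$, where
$$\tilde{\mathcal D}(u,\phi)=\big(\partial_tu+\partial_x((V-c)u)-G(\eta)\phi,\ \Dt\phi+\fa u\big).$$
Expand $\sum_{i\le6}\binom si(P\mathcal D)^{(i)}\partial_x^{s-i}\mathbf U$ by Leibniz' rule, using each of the two factorizations. In both double sums, let each index run up to $6$. The added terms involve $\partial_x^j\mathbf U$ with $j\le s-7$, and no time derivative of it, so they are $\equiv0$. Then \eqref{FdB} gives
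$$\sum_{i\le6}\binom si\tilde{\mathcal D}^{(i)}(u_{s-i},\phi_{s-i})\equiv0.$$

By Lemma \ref{M}, $G-\langle D\rangle$ is bounded on $L^2$, and $\|G^{(i)}\phi\|\lesssim\|\partial_x\phi\|$. Moreover, $\partial_x\phi_{s-1}\equiv\phi_s$. So the term $i=1$ is $sV_x(u_s,\phi_s)$ up to $O(\fm)$ in $L^2\times H^{1/2}$. The terms with $i\ge2$ are $O(\fm_0)$ in the same space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\Omega=\langle D\rangle^{1/2}$ and $z=\sqrt\fa\,u_s+i\Omega\phi_s$. Then $\|z\|_{H^{-1/2}}\lesssim\fm$. The operators $[\Omega,V\partial_x]-\frac12V_x\Omega$ and $[\Omega,\sqrt\fa]$ have order $-\frac12$. Thus Lemma \ref{diff} gives
$$\Dt z+i\sqrt\fa\,\Omega z+c_+z+c_-\bar z=O(\fm),$$
where
$$c_+=(s+\tfrac34)V_x-\tfrac14\Dt\log\fa,\qquad c_-=\tfrac14V_x-\tfrac14\Dt\log\fa.$$
The function $y=z+\frac{c_-}{2i\sqrt\fa}\Omega^{-1}\bar z$ satisfies $y=z+O(\fm)$ and
$$\Dt y+i\sqrt\fa\,\Omega y+c_+y=O(\fm).$$
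Hence, for a real weight $\rho$ bounded in $W^{2,\infty}$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\|e^\rho y\|^2\le\int\big(\Dt\rho+\tfrac12V_x-c_+\big)e^{2\rho}|y|^2dx+C\fm\|y\|.
\end{equation}

Let $V_1=\delta(Ae^{i\theta}+c.c.)/p(k)$ be the leading term of $V$. Define $w$ and $W$ by \eqref{weight}, where now $\mathcal F$ consists of $A$, $\partial_XA$ and the profiles of degree three in the packet approximating $V$. We have $(\partial_t-c\partial_x)\theta=-kp(k)$ and $\delta^3w\le\ep w^2+\ep^2$. Therefore, pointwise,
$$|V_x+p(k)^{-1}\Dt V_1|\lesssim\ep w^2+\ep^2,\qquad\Dt W\le-\tfrac c2\ep w^2+C\ep^2.$$
We choose
$$\rho=-\tfrac14\log\fa-(s+\tfrac14)V_1/p(k)+KW.$$
If $K=K(s)$ is large, then $\Dt\rho+\frac12V_x-c_+\le C\ep^2$.

It remains to estimate $\fm$. From the definitions,
$$\|\eta\|_{H^s}+\|v\|_{H^{s-1}}\lesssim1+\|z\|,\qquad\|\phi_s\|_{H^{-1/2}}\lesssim\fm_0.$$
Splitting at the frequencies $\ep^{-4}$ and $\ep^{-8}$, respectively, we get
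$$\|\phi_s\|\lesssim\ep^2\|z\|+\ep^{-2}\fm_0,\qquad\fm_0\lesssim\ep^4\|z\|+\ep^{-8s}.$$
Thus $\fm\lesssim\ep^2\|y\|+\ep^{-8s-2}$ and $\|z\|\lesssim\|y\|+\ep^{-8s-2}$. Now \eqref{energy} and Gronwall's inequality give $\|y(t)\|\lesssim\|y(0)\|+\ep^{-8s-4}$, which proves the proposition.
\end{proof}

\section{Proof of the main results}\label{sec: proof}

We use the local theory of \cite{ABZ} and the continuation criterion \cite[Theorem 1.2]{dP}, in the following form. Data in $H^\infty\times H^\infty$, for which $1+\eta$ and the Taylor coefficient $\fa$ have positive lower bounds, generate a unique maximal $H^\infty$ solution. It extends past any finite time up to which these lower bounds persist, $\eta,V,B$ stay bounded in $W^{2,\infty}$, and $\fa,\partial_x\fa,\partial_t\fa$ stay bounded. As noted in Section \ref{sec: high}, all these conditions follow from \eqref{close}.

\begin{proof}[Proof of Theorem \ref{main'}]
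Let $R=U-\Ua$, and let $[0,t_0]\subset[0,T/\ep^2]$ be an interval on which the solution exists and
\begin{equation}\label{bootstrap}
\|R(t)\|_{H^\sigma}\le\ep^{N/2}.
\end{equation}
Then \eqref{close} holds. Since $\Res(U)=0$, Taylor's formula and Proposition \ref{approx} give
$$\|L_{\Ua}R\|_{H^1}\lesssim\ep^N+\|R\|_{H^5}^2\lesssim\ep^N.$$
By Proposition \ref{linear}, and Proposition \ref{high} with $s=N(\sigma+2)$,
$$\|R(t)\|_{H^{-2}}\lesssim\ep^{N-4},\qquad\|R(t)\|_{H^{s-1}}\lesssim\ep^{-9s}.$$
We interpolate with $\vartheta=\frac{\sigma+2}{s+1}<\frac1N$ to obtain
$$\|R(t)\|_{H^\sigma}\lesssim\ep^{(N-4)(1-\vartheta)-9s\vartheta}\le\ep^{N-9\sigma-23}.$$
As $\sigma\ge40$ and $N\ge20\sigma$, it follows that $\|R(t)\|_{H^\sigma}\le\frac12\ep^{N-10\sigma}\le\frac12\ep^{N/2}$ for small $\ep$. This improves \eqref{bootstrap}. By continuity and the continuation criterion, we may take $t_0=T/\ep^2$.
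\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma'=\max\{\sigma+1,40\}$ and $N=20\sigma'$. Derivatives of $H^\infty$ functions are dense in every $H^s(\R)$, so there are data $(\eta_0,\psi_0)$ satisfying the hypothesis of Theorem \ref{main'} with these parameters. The corresponding solution stays within $\ep^{10\sigma'}$ of $\Ua$ in $H^{\sigma'}\subset W^{\sigma,\infty}$. Since $\Ua$ satisfies \eqref{main estimate}, so does this solution.
\end{proof}

\end{document}
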